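# Geography of log models by counting vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Shokurov–Choi theorem on the geography of log models, in its original generality and under its original hypothesis. Each birational model is a weak log canonical model for a compact convex set of boundaries. We show that the extreme points of all these sets, taken together, are rational and do not accumulate. Finiteness, polyhedrality and rationality then follow at once by compactness. The proof uses no induction on the dimension of a polytope, no semiampleness, and no earlier polytope or finiteness theorem.

## 1. Introduction

### 1.1. The theorem

Varieties are normal and geometrically integral over a field $k$ of characteristic $0$. Until §5 we take $k$ algebraically closed. Fix a proper morphism $X\to Z$ with $\dim X=d$, and distinct prime divisors $S_1,\dots,S_m$ over $X$, possibly exceptional. Curves, extremal rays, nefness and minimal model programs (MMPs) are all relative to $Z$.

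Let $\mathfrak B=[0,1]^m\subset\mathbb R^m$. For $B=(b_1,\dots,b_m)$ and a prime divisor $D$ over $X$, put

$$
c_D(B)=\begin{cases} b_i & \text{if } D=S_i,\\ 0&\text{if $D$ is any other divisor on } X,\\ 1&\text{if $D$ is any other divisor exceptional over } X.\end{cases}
$$

Following the convention of [SC], a *model* is a $\mathbb Q$-factorial variety $Y$, projective over $Z$, with a birational map $X\dashrightarrow Y$ over $Z$. Define all canonical divisors by one rational top form, and put

$$
B_Y=\sum_{D\subset Y}c_D(B)\,D,\qquad L_Y(B)=K_Y+B_Y .
$$

If $g\colon V\to Y$ is a morphism of models, then $g_*L_V(B)=L_Y(B)$. For a curve $C\subset Y$ and a prime divisor $D$ on such a $V$, put

$$
p_{Y,C}(B)=L_Y(B)\cdot C,
$$

$$
e_{Y,D}(B)=\operatorname{mult}_D\bigl(L_V(B)-g^*L_Y(B)\bigr)=a(D,Y,B_Y)-\bigl(1-c_D(B)\bigr),
$$

where $a$ is the log discrepancy. Let $\Phi_Y$ be the set of all these functions. They are affine in $B$, with rational coefficients. Note that $e_{Y,D}=0$ if $D$ is a divisor on $Y$.

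The model $Y$ is *initial* for $B\in\mathfrak B$ if $e_{Y,D}(B)\ge0$ for all $D$. This implies that $(Y,B_Y)$ is lc. It is a *weak log canonical (wlc) model* of $B$ if, in addition, $L_Y(B)$ is nef. The boundaries having $Y$ as a wlc model therefore form the compact convex set

$$
W_Y=\{B\in\mathfrak B : f(B)\ge0\text{ for all } f\in\Phi_Y\}.
$$

Put $\mathfrak N=\bigcup_Y W_Y$. Two boundaries $B,B'\in\mathfrak N$ are *wlc equivalent* if they have the same wlc models and, on each such model $Y$, the numbers $L_Y(B)\cdot C$ and $L_Y(B')\cdot C$ have the same sign for every curve $C$.

The hypothesis is the LMMP with weak termination, called the slt LMMP in [SC].

> **(H)** For every $\mathbb Q$-factorial dlt pair $(Y,\Delta)$ of dimension $d$, projective over $Z$ and with real boundary, some $(K_Y+\Delta)$-MMP terminates, either with a nef log canonical divisor or with a Mori fibration.

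We write $\operatorname{Int}$ for relative interior.

**Theorem** (Shokurov–Choi [SC, Theorem 3.4]). *Assume* (H).

1. *The set $\mathfrak N$ is a rational polytope, possibly empty. It consists of finitely many wlc classes.*
2. *Each class $\mathfrak P$ is a convex rational polyhedron that is open in $\mathfrak B$. That is, it is cut out of the smallest face of $\mathfrak B$ containing it by finitely many rational affine equations and strict inequalities.*
3. *For two classes $\mathfrak P,\mathfrak P'$, we have $\operatorname{Int}\mathfrak P'\cap\overline{\mathfrak P}\ne\emptyset$ if and only if $\overline{\mathfrak P'}$ is a face of $\overline{\mathfrak P}$.*

Section 5 covers non-closed fields and the klt and big variants stated in [SC].

### 1.2. Earlier proofs

The theory originates in [S96] and was developed in [Ch] and [SC]. The proof in [SC] has four stages:

- The classes are shown to be locally conical, using stability results from [S09].
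- Polyhedrality follows by induction on dimension and Klee's criterion.
- Finiteness needs another induction, for which [SC] refers to [Ch].
- Rationality and openness come from a case analysis of facets.

Xu [X, Appendix A] gives a self-contained treatment for generalised pairs. He describes it, for ordinary pairs, as a reformulation of the proof in [Ch, SC].

The shortest arguments I know follow [BCHM, Lemma 7.1]. They include those of Birkar–Păun [BP, §2] for klt pairs with big boundary, and of Kawamata [K09] and Li–Zhao [LZ, §2] when good minimal models exist. These arguments replace $Z$ by the canonical model of one boundary, induct on the dimension of the polytope over this new base, and then return to $Z$. They need semiampleness, so they do not give the theorem under (H) alone. A different approach [KKL] starts from finite generation of adjoint rings.

Even on one fixed model, polyhedrality of the set of nef lc boundaries is usually a separate theorem, proved by its own induction ([S96, 6.2], [B, Proposition 3.2]).

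### 1.3. What is new

Call a point a *vertex* if it is an extreme point of some $W_Y$. The new step is to study the set of all vertices, before anything is known about the shape or the number of the sets $W_Y$.

By the negativity lemma, a vertex is never the midpoint of a segment in any $W_{Y'}$. On the other hand, given $B\in\mathfrak N$, an MMP exhibits every other nearby point of $\mathfrak N$ as such a midpoint. So there are finitely many vertices. This one observation replaces the inductions, the change of base, Klee's criterion and the polytope theorem for a fixed model.

The local ingredients are known, and we prove them here. Lemma 1 is a standard use of negativity; compare [S96, 2.4] and [LZ, §2]. The Claim in Lemma 3 is Shokurov's stability of extremal rays [S09], proved by the estimate used in [B, §3]. The functions $p,e$ and the statement of Lemma 5 come from [SC]. Cascini and Lazić [CL, §2] use non-accumulation of extreme points to recognise a single convex set as a polytope.

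## 2. Standard tools

Besides resolution of singularities and (H), we use three facts from birational geometry.

**(F1) Negativity** ([KM, Lemma 3.39], [BCHM, Lemma 3.6.2]). Let $h\colon V\to Y$ be projective and birational, and let $E$ be an $\mathbb R$-Cartier divisor on $V$. If $-E$ is $h$-nef and $h_*E\ge0$, then $E\ge0$.

**(F2) One MMP step** ([KM, Theorem 3.25 and §3.7]). Let $(Y,\Delta)$ be $\mathbb Q$-factorial dlt. Let $Y\dashrightarrow Y^+$ be the divisorial contraction or flip of a $(K_Y+\Delta)$-negative extremal ray $R$.

- The new pair is $\mathbb Q$-factorial dlt. Log discrepancies do not decrease, and that of a contracted divisor strictly increases.
- The same map is an MMP step for every dlt pair $(Y,\Delta')$ that is negative on $R$.
- If $M$ is Cartier and $M\cdot R=0$, then its birational transform $M^+$ is Cartier, and $M$ and $M^+$ have the same pullback to a common resolution.

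**(F3) Cone theorem with lengths** ([K91], [F, Theorem 1.1]). Let $(Y,\Delta)$ be lc of dimension $d$ and projective over $Z$. If $K_Y+\Delta$ is not nef, it is negative on some extremal ray. Every such ray is spanned by a curve $C$ with $(K_Y+\Delta)\cdot C\ge-2d$.

Call a curve spanning an extremal ray *minimal* if it has the least degree, for a fixed relatively ample Cartier divisor, among the curves in that ray. By (F3), a minimal curve $C$ satisfies

$$
(K_Y+\Delta)\cdot C\ge-2d\quad\text{for every lc pair }(Y,\Delta).\tag{1}
$$

**Starting models.** Choose a smooth model $X_0$ with a morphism to $X$, on which the $S_i$ appear and, together with the exceptional divisors, have simple normal crossings. We can make any given prime divisor over $X$ appear on $X_0$.

For every $B\in\mathfrak B$, the pair $(X_0,B_{X_0})$ is dlt. The model $X_0$ is also initial for $B$, because $c_D(B)=1$ for every $D$ exceptional over $X_0$. We abbreviate these two properties to "dlt and initial for $B$".

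A *$B$-MMP* is an $L_Y(B)$-MMP starting from a model $Y$ that is dlt and initial for $B$. By (F2), all its models are dlt and initial for $B$. If it terminates, it ends with a wlc model of $B$ or with a Mori fibration. We call a ray *$B$-negative* or *$B$-trivial* according to its intersection with $L_Y(B)$.

**Convexity.** Segments have distinct endpoints. A *face* of a convex set $W$ is a convex subset $F$ that contains every segment of $W$ whose relative interior meets $F$. For polytopes this is the usual notion. A face of a face is a face. A face that contains a relative interior point of a convex set $G\subset W$ contains $G$. Finally, by Minkowski's theorem, a compact convex subset of $\mathbb R^m$ is the convex hull of its extreme points.

## 3. There are finitely many vertices

For two models $Y,Y'$, choose a common resolution $g\colon V\to Y$, $h\colon V\to Y'$, and put

$$
E(B)=h^*L_{Y'}(B)-g^*L_Y(B).\tag{2}
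$$

This divisor is affine in $B$. If $E(B)=0$, then $e_{Y,D}(B)=e_{Y',D}(B)$ for all $D$.

**Lemma 1.** *Let $B\in W_Y$. Then $E(B)\ge0$, with equality if and only if $B\in W_{Y'}$. Consequently $W_Y\cap W_{Y'}$ is a face of both $W_Y$ and $W_{Y'}$.*

*Proof.* Since $Y$ is initial for $B$, we have $g^*L_Y(B)\le L_V(B)$, so $h_*E(B)\ge0$. Since $L_Y(B)$ is nef, $-E(B)$ is $h$-nef. Thus $E(B)\ge0$ by (F1).

If $B\in W_{Y'}$, symmetry gives $E(B)=0$. Conversely, if $E(B)=0$, then $Y'$ is initial for $B$ and $L_{Y'}(B)$ is nef.

The coefficients of $E$ are thus nonnegative affine functions on $W_Y$. Their common zero set $W_Y\cap W_{Y'}$ is a face of $W_Y$, and by symmetry of $W_{Y'}$. ∎

**Lemma 2.** *If an extremal ray $R$ on a model $Y'$ defines a Mori fibration, then $L_{Y'}(B)\cdot R\ge0$ for all $B\in\mathfrak N$. The set $\mathfrak N$ is compact and convex.*

*Proof.* Let $B\in W_Y$. By Lemma 1, $h^*L_{Y'}(B)=g^*L_Y(B)+E(B)$ is the sum of a nef divisor and an effective one. Take a curve in a fibre through a general point of $Y'$. It spans $R$, and its strict transform on $V$ is not contained in $\operatorname{Supp}E(B)$. This proves the inequality.

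If $A\in\mathfrak B\setminus\mathfrak N$, a terminating $A$-MMP from $X_0$ ends with a Mori fibration on some $Y'$. For a curve $C$ in a fibre, the affine function $p_{Y',C}$ is negative at $A$ and nonnegative on $\mathfrak N$. Hence $\mathfrak N$ is the intersection of $\mathfrak B$ with a family of closed half-spaces. ∎

In particular, for $B\in\mathfrak N$ every terminating $B$-MMP ends with a wlc model of $B$.

For $B\in W_Y$, let $\Lambda_Y(B)\subset\mathbb R^m$ be the common zero set of those $f\in\Phi_Y$ that vanish at $B$. It is a rational affine subspace containing $B$.

**Lemma 3.** *Every $B\in\mathfrak N$ has a wlc model $Y$ and a neighbourhood $U$ in $\mathfrak B$ such that:*

*(a) every point of $U\cap\mathfrak N$ other than $B$ is the midpoint of a segment contained in some $W_{Y'}$;*

*(b) $U\cap\Lambda_Y(B)\subset W_Y$.*

*Proof.* Run a terminating $B$-MMP $X_0\dashrightarrow Y$, so that $B\in W_Y$. Its finitely many rays are $A$-negative for all $A$ in some rational polytope $Q\subset\mathfrak B$ that is a neighbourhood of $B$ in $\mathfrak B$. By (F2), $Y$ is dlt and initial for every $A\in Q$.

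The intersection of $Q$ with the smallest rational affine subspace containing $B$ is a rational polytope. Write $B=\sum r_iB_i$ as a convex combination of its rational points, with all $r_i>0$. Then

$$
\text{a rational affine function that vanishes at $B$ vanishes at every $B_i$.}\tag{3}
$$

Choose an integer $q>0$ such that all $qL_Y(B_i)$ are Cartier. The set

$$
\Sigma=\Bigl\{\sum r_in_i/q \;:\; n_i\in\mathbb Z,\ n_i\ge-2dq\Bigr\}
$$

has finitely many elements below any given bound. Let $\delta$ be its least positive element, and fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)\delta>2d\varepsilon$. For $A\in Q$, write $A_t=(1-t)B+tA$.

**Claim.** *Let $A\in Q$, and let $Y'$ be obtained from $Y$ by finitely many steps of an $A_\varepsilon$-MMP, possibly none. Then $B\in W_{Y'}$, and every $A_\varepsilon$-negative extremal ray on $Y'$ is $B$-trivial.*

Consider the following conditions, which hold for $Y'=Y$.

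> $(*)$ We have $B\in W_{Y'}$, the pair $(Y',A_{Y'})$ is dlt, each pair $(Y',(B_i)_{Y'})$ is lc, and each $qL_{Y'}(B_i)$ is Cartier.

Assume $(*)$, and let $C$ be a minimal curve of an $A_\varepsilon$-negative extremal ray $R$ on $Y'$. Applying (1) to the $B_i$ gives $L_{Y'}(B)\cdot C\in\Sigma$. This number is nonnegative. If it were positive, then (1) applied to $A$ would give

$$
L_{Y'}(A_\varepsilon)\cdot C\ge(1-\varepsilon)\delta-2d\varepsilon>0,
$$

a contradiction. So $R$ is $B$-trivial. It is therefore $A$-negative, and by (3) it is $B_i$-trivial for every $i$.

By (F2), a birational step along $R$ keeps the pair with boundary $A$ dlt, keeps each $qL(B_i)$ Cartier, and is crepant for each $B_i$, hence for $B$. So it preserves $(*)$. This proves the Claim.

Now put $U=\{A_{\varepsilon/2}:A\in Q\}$. This is the polytope $Q$ shrunk about $B$, so it is a neighbourhood of $B$ in $\mathfrak B$.

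(a) Suppose $A_{\varepsilon/2}\in\mathfrak N$ and $A\ne B$. Run a terminating $A_\varepsilon$-MMP $Y\dashrightarrow Y'$. If it ended with a Mori fibration, the corresponding ray would be $A_\varepsilon$-negative and $B$-trivial, hence $A_{\varepsilon/2}$-negative. This contradicts Lemma 2. So $A_\varepsilon\in W_{Y'}$. By the Claim and convexity, $[B,A_\varepsilon]\subset W_{Y'}$. The midpoint of this segment is $A_{\varepsilon/2}$.

(b) Suppose $A_{\varepsilon/2}\in\Lambda_Y(B)$. Then $A_\varepsilon\in\Lambda_Y(B)$, so every $B$-trivial curve on $Y$ is $A_\varepsilon$-trivial. By the Claim and (F3), $Y$ has no $A_\varepsilon$-negative extremal ray, and $L_Y(A_\varepsilon)$ is nef. Hence $A_{\varepsilon/2}\in[B,A_\varepsilon]\subset W_Y$. ∎

**Proposition 4.** *There are finitely many vertices, and they are rational. Consequently there are only finitely many distinct sets $W_Y$, and these sets and $\mathfrak N$ are rational polytopes.*

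*Proof.* An extreme point $v$ of $W_Y$ is an extreme point of every $W_{Y'}$ containing it. Indeed, by Lemma 1, a segment of $W_{Y'}$ with midpoint $v$ would lie in the face $W_Y\cap W_{Y'}$, and so in $W_Y$.

By Lemma 3(a), the neighbourhood $U$ of $B$ therefore contains no vertex except possibly $B$. Finitely many such neighbourhoods cover the compact set $\mathfrak N$. So there are finitely many vertices.

If $B$ is a vertex, it is an extreme point of $W_Y$ for the model $Y$ of Lemma 3. By Lemma 3(b), it is an extreme point of the rational polytope $\mathfrak B\cap\Lambda_Y(B)$. So it is rational.

By Minkowski's theorem, each $W_Y$ is the convex hull of a subset of this finite set of rational points. Since $\mathfrak N$ is convex, it is the convex hull of the whole set. ∎

## 4. The classes

**Lemma 5.** *Let $B\in W_Y$. The wlc class of $B$ is*

$$
\{B'\in\mathfrak B:\operatorname{sign}f(B')=\operatorname{sign}f(B)\text{ for all }f\in\Phi_Y\}.
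$$

*Proof.* Let $B'$ be equivalent to $B$. By definition, $B'\in W_Y$ and the signs of the $p_{Y,C}$ agree. Suppose that $e_{Y,D}(B)=0$. Choose $X_0$ containing $D$, and run a terminating $B$-MMP $X_0\dashrightarrow Y'$. By Lemma 1,

$$
e_{Y',D}(B)=e_{Y,D}(B)=0=e_{X_0,D}(B).
$$

So $D$ is not contracted, by (F2). Since $Y'$ is also a wlc model of $B'$, Lemma 1 gives $e_{Y,D}(B')=e_{Y',D}(B')=0$. Exchanging $B$ and $B'$ shows that the signs of all $e_{Y,D}$ agree.

Conversely, suppose that all signs agree. Then $B'\in W_Y$. Let $Y'$ be any wlc model of $B$, so that $E(B)=0$ in the notation of (2). For a prime divisor $D$ on $Y'$, a curve $\Gamma\subset V$ contracted by $h$, and any $A\in\mathfrak B$, we have

$$
\operatorname{mult}_DE(A)=e_{Y,D}(A),\qquad E(A)\cdot\Gamma=-L_Y(A)\cdot g_*\Gamma .
$$

Each of these functions of $A$ is zero or a multiple of a member of $\Phi_Y$. They vanish at $B$, hence at $B'$. Applying (F1) to $\pm E(B')$ gives $E(B')=0$, so $B'\in W_{Y'}$. By symmetry, $B$ and $B'$ have the same wlc models.

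Finally, a curve $C'\subset Y'$ is the image of a curve $\Gamma\subset V$. For $A=B$ and for $A=B'$, the number $L_{Y'}(A)\cdot C'$ has the sign of $L_Y(A)\cdot g_*\Gamma$, since $E(A)=0$. These two signs agree by assumption. ∎

**Proof of the Theorem.**

(1) Let $\mathfrak P$ be the class of $B\in W_Y$, and put

$$
F=W_Y\cap\Lambda_Y(B).\tag{4}
$$

The members of $\Phi_Y$ are nonnegative on $W_Y$, so $F$ is a face of the rational polytope $W_Y$. By Lemma 5, $\mathfrak P$ is obtained from $F$ by deleting the proper faces $F\cap\{f=0\}$, for $f\in\Phi_Y$ with $f(B)>0$. A polytope has finitely many faces, so

$$
\mathfrak P=F\cap\{f_1>0,\dots,f_s>0\}\tag{5}
$$

for some $f_1,\dots,f_s\in\Phi_Y$. In particular $\overline{\mathfrak P}=F$ and $\operatorname{Int}\mathfrak P=\operatorname{Int}F$.

Distinct classes are disjoint, so they give distinct faces $F$. By Proposition 4, there are finitely many possible $F$, and $\mathfrak N$ is a rational polytope.

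(2) Let $G$ be the intersection of $\mathfrak B$ with the affine span of $F$. This span is rational. Given $B'\in\mathfrak P$, take its model $Y'$ and neighbourhood $U$ from Lemma 3. Part (1), applied to $B'$ and $Y'$, gives $F=W_{Y'}\cap\Lambda_{Y'}(B')$. Thus $G\subset\Lambda_{Y'}(B')$, and Lemma 3(b) gives $U\cap G\subset F$. So $F$ is a neighbourhood in $G$ of every point of $\mathfrak P$.

Write $F=G\cap\{\ell_1\ge0,\dots,\ell_n\ge0\}$ with rational affine functions $\ell_j$, discarding any that are nonnegative on all of $G$. Suppose $\ell_j$ vanished at some $B'\in\mathfrak P$. Moving from $B'$ towards a point of $G$ where $\ell_j<0$, we would leave $F$ immediately, which is impossible. Together with (5), this gives

$$
\mathfrak P=G\cap\{\ell_1>0,\dots,\ell_n>0,\ f_1>0,\dots,f_s>0\}.
$$

The equality persists if, in the definition of $G$, we replace $\mathfrak B$ by its smallest face containing $\mathfrak P$.

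(3) Let $F=\overline{\mathfrak P}$ and $F'=\overline{\mathfrak P'}$ be faces of $W_Y$ and $W_{Y'}$, as in (4). Suppose $x\in\operatorname{Int}F'\cap F$. The face $W_Y\cap W_{Y'}$ of $W_{Y'}$ contains $x$, so it contains $F'$. Thus $F'$ is a face of $W_Y\cap W_{Y'}$, and by Lemma 1 it is a face of $W_Y$. The face $F$ of $W_Y$ contains $x$, so it too contains $F'$. Therefore $F'$ is a face of $F$.

The converse holds because $\operatorname{Int}\mathfrak P'$ is nonempty. ∎

## 5. Complements

### 5.1. Non-closed fields

For arbitrary $k$ of characteristic $0$, read "curve on $Y$" as "curve on $Y_{\bar k}$ contracted over $Z_{\bar k}$". Conjugate curves have equal intersection numbers with divisors defined over $k$. So nefness and wlc equivalence are unchanged, and Cartier divisors still have integral degrees. It remains to check (F1)–(F3).

Fact (F1) and the statements about singularities in (F2) can be checked over $\bar k$. For the last part of (F2), let $\pi$ be the contraction of $R$. We need $\pi_*\mathcal O(M)$ to be invertible and $\pi^*\pi_*\mathcal O(M)\to\mathcal O(M)$ to be an isomorphism. This too can be checked over $\bar k$, where it follows from the relative base point free theorem.

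For (F3), the natural map $\overline{NE}(Y_{\bar k}/Z_{\bar k})\to\overline{NE}(Y/Z)$ preserves degrees with respect to a relatively ample divisor on $Y$. Hence it is surjective and kills no nonzero class. The preimage of a negative extremal ray $R$ is a nonzero face. Any extremal ray of this face is negative and maps onto $R$, and we apply (F3) over $\bar k$ to that ray.

The proof now applies as written.

### 5.2. The klt and big variants

Let $\Pi\subset\mathfrak B$ be a rational polytope. Suppose that one model $X_0$ is a klt slt initial model, in the terminology of [SC], for all $B\in\Pi$. This means that $(X_0,B_{X_0})$ is klt and that $e_{X_0,D}(B)>0$ for every $D$ exceptional over $X_0$.

Then the theorem holds for $\mathfrak N\cap\Pi$, with $\Pi$ in place of $\mathfrak B$, assuming (H) only for klt pairs. Indeed, use this $X_0$ throughout. It was changed only in Lemma 5, to make $D$ appear on it. No change is needed now, because there

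$$
0=e_{Y',D}(B)\ge e_{X_0,D}(B)
$$

already forces $D$ to be a divisor on $X_0$.

Every MMP in the proof starts from a pair $(X_0,A_{X_0})$ with $A\in\Pi$, or from a pair obtained from it by MMP steps. All these pairs are klt. If every $A_{X_0}$ is big over $Z$, they also have big boundary, so (H) is needed only for klt pairs with big boundary. Over $\mathbb C$ with $Z$ quasi-projective, that case of (H) is [BCHM, Corollary 1.4.2], and the result is unconditional.

The conditions imposed on the points of $\Pi$ are convex and open in $\mathfrak B$. So a non-rational polytope satisfying them lies in a rational one that does, and it inherits the decomposition.

### 5.3. More general models

If semiampleness is also assumed, allowing wlc models that are non-projective or not $\mathbb Q$-factorial does not change the classes.

Only the converse in Lemma 5 needs checking. Let $Y'$ be such a wlc model of $B$. The proof of Lemma 1 still gives $E(B)=0$. If $B'$ has the same signs as $B$, then $g^*L_Y(B')$ is semiample and is trivial on all curves contracted by $h$. Hence it equals $h^*M$ for an $\mathbb R$-Cartier divisor $M$ on $Y'$. Since $e_{Y,D}(B')=0$ for all divisors $D$ on $Y'$, we have $M=L_{Y'}(B')$. Thus $E(B')=0$, and the rest of the proof is unchanged.
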